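\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfem}{\mathsf{em}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfM}{\mathbf M}
\newcommand{\calP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
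\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rtop}{top}

\title[Projective covers and direct summands]{Projective covers and direct summands of weak Bruhat interval modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the projective cover and the injective hull of every weak Bruhat interval module of the $0$-Hecke algebra of a finite Coxeter group. This solves a problem of Jung, Kim, Lee, and Oh and sharpens their embedding into the regular representation. We then decompose the parabolic induction of an arbitrary indecomposable module. As consequences, we decompose all induction products of indecomposable weak Bruhat interval modules, prove a conjecture of Kim, Lee, and Oh on skew shapes, and reduce the decomposition problem for interval modules to connected intervals. We also solve that problem for all intervals containing the identity or the longest element.
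\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the $0$-Hecke algebra of a finite Coxeter system $(W,S)$. Norton~\cite{Norton} showed that its irreducible modules $\bfF_J$ and its projective indecomposable modules $\calP_J$ are indexed by the subsets $J$ of $S$. Much less is known about its other modules. For $W=\SG_n$, where we write $H=H_n(0)$, many have been built from tableaux in order to lift quasisymmetric functions.

Jung, Kim, Lee, and Oh~\cite{JKLO} attached a module $\sfB(\sigma,\rho)$ to each left weak Bruhat interval $[\sigma,\rho]_L$ in $\SG_n$. They proved that it embeds into the regular representation, and that the indecomposable summands of several families of tableau modules are of this form. In~\cite[Section 5]{JKLO} they asked for the classification of these modules, for their decomposition into indecomposables, and for their projective covers and injective hulls. The following progress has been made.
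\begin{itemize}[leftmargin=6mm]
\item Liao, Yang, and Yu~\cite{LYY} solved the classification problem in all Coxeter types.
\item Projective covers or injective hulls were found for tableau modules by Choi, Kim, Nam, and Oh~\cite{CKNO}, for certain families in finite type by Bardwell and Searles~\cite{BS}, and for lower and upper descent intervals in $\SG_n$ by Choi, Nam, and Oh~\cite{CNO}.
\item Kim, Lee, and Oh~\cite{KLO} found both for the module $X_{\lambda/\mu}$ of a skew shape. They conjectured that, for a disconnected shape, $X_{\lambda/\mu}$ is indecomposable unless the shape contains a disconnected ribbon, that is, two consecutive components which are both ribbons.
\end{itemize}
In this paper we solve the third problem completely and the second for several large families. We work with all finite Coxeter groups.

Section~\ref{sec:cover} deals with projective covers and injective hulls. Put
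\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta(\sigma,\rho)&:=\{J\supseteq\Des_L(\sigma)\mid \max(W_J\sigma)\preceq_L\rho\},\\
\nabla(\sigma,\rho)&:=\{J\subseteq\Des_L(\rho)\mid \sigma\preceq_L\min(W_{S\setminus J}\rho)\},
\end{aligned}
\end{equation}
where $\max$ and $\min$ denote the longest and the shortest element of a coset. For every interval, we give explicit maps
\[
\bigoplus_{J\in\Delta(\sigma,\rho)}\calP_J\longrightarrow\sfB(\sigma,\rho)\longrightarrow\bigoplus_{J\in\nabla(\sigma,\rho)}\calP_{w_0Jw_0}
\]
which are a projective cover and an injective hull (Theorem~\ref{thm:cover}). The second map cuts the embedding of~\cite{JKLO} down to a direct summand of $H$ of the least possible dimension. We also determine the covers and hulls for all convex subsets of the weak order, and hence for all poset modules (Proposition~\ref{prop:convex}).

Section~\ref{sec:induced} concerns arbitrary modules. We call an indecomposable module of a parabolic subalgebra $H_I$ \emph{cuspidal} if it is not a summand of a module induced from a smaller parabolic subalgebra. Let $I^\perp$ be the set of elements of $S\setminus I$ that commute with all of $I$. We prove that the modules
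\[
\Ind_{I\cup I^\perp}^S\bigl(Y\otimes\calP^{I^\perp}_A\bigr)
\qquad(I\subseteq S,\ Y\text{ a cuspidal $H_I$-module},\ A\subseteq I^\perp)
\]
are indecomposable, and that every indecomposable $H$-module occurs exactly once among them (Theorem~\ref{thm:triples}). This gives the decomposition of the module induced from any indecomposable one (Corollary~\ref{cor:induce}). The notion of cuspidality comes from Green's theory of vertices and sources~\cite{Green}; see Du~\cite{Du} for Hecke algebras with an invertible parameter. The form of the answer resembles Abe's classification of the irreducible modules of pro-$p$ Iwahori--Hecke algebras~\cite{Abe}.

In Section~\ref{sec:decomp} we return to intervals. We express the indecomposable summands of $\sfB(\sigma,\rho)$ through those of its connected factors (Theorem~\ref{thm:reduction}). It follows that every indecomposable summand of an induction product of indecomposable interval modules is again an interval module, which we identify (Corollary~\ref{cor:intervals} and Theorem~\ref{thm:products}). This extends the result of~\cite{JKLO} on tableau modules to all their induction products. In particular, $X_{\lambda/\mu}$ has exactly $2^z$ indecomposable summands, where $z$ counts the pairs of consecutive components that are both ribbons (Theorem~\ref{thm:skew}). The case $z=0$ proves the conjecture above. We then decompose $\sfB(\sigma,w_0)$ and $\sfB(\id,\rho)$ for all $\sigma$ and $\rho$ (Theorem~\ref{thm:upper}), and find summands that are not interval modules.

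We do not decompose the module of every connected interval. The last section illustrates what remains open.

\section{Preliminaries}

Throughout, $(W,S)$ is a finite Coxeter system, and modules are finite dimensional left modules over $\C$. In $\SG_n$ we identify $s_i$ with $i$. For the standard facts on Coxeter groups used below, see~\cite{BB,GP,Hum}.

\subsection{Coxeter groups and weak Bruhat orders}

Let $\Phi$ be the root system of $W$, with positive roots $\Phi^+$ and simple roots $\alpha_s$. For $I\subseteq S$, we write $W_I$ for the parabolic subgroup, $\Phi_I$ for its root system, $w_0(I)$ for its longest element, and $W^I$ for the set of shortest elements of the cosets $wW_I$. Put $w_0:=w_0(S)$ and $I^*:=w_0Iw_0$. The \emph{components} of $I$ are its connected components in the Coxeter graph.

For $\gamma\in W$, let $\Des_L(\gamma)$ and $\Des_R(\gamma)$ be its left and right descent sets, $\supp(\gamma)$ the set of letters in a reduced expression, and $\Inv(\gamma):=\{\beta\in\Phi^+\mid\gamma\beta\notin\Phi^+\}$. The left weak Bruhat order is given by $\sigma\preceq_L\rho$ if $\Inv(\sigma)\subseteq\Inv(\rho)$, and $\sigma\preceq_R\rho$ means $\sigma^{-1}\preceq_L\rho^{-1}$. We call a product $uv$ \emph{reduced} if $\ell(uv)=\ell(u)+\ell(v)$. This is equivalent to $u\preceq_Lw_0v^{-1}$ and to $v\preceq_Ru^{-1}w_0$, and it implies
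\begin{equation}\label{eq:inv}
\Inv(uv)=\Inv(v)\sqcup v^{-1}\Inv(u).
\end{equation}
We will also use the inclusion (cf.~\cite[Section 3]{LYY})
\begin{equation}\label{eq:des}
\Des_L(s\gamma)\subseteq\Des_L(\gamma)\cup\{s\}\qquad\text{for }s\notin\Des_L(\gamma).
\end{equation}
Indeed, if $t\notin\Des_L(\gamma)\cup\{s\}$, then $\gamma^{-1}s\alpha_t$ is a nonnegative combination of the positive roots $\gamma^{-1}\alpha_t$ and $\gamma^{-1}\alpha_s$.

All intervals are nonempty. Whenever $[\sigma,\rho]_L$ is given, we put $\tau:=\rho^{-1}w_0$, so that
\begin{equation}\label{eq:interval}
[\sigma,\rho]_L=\{\gamma\mid\Inv(\sigma)\subseteq\Inv(\gamma),\ \Inv(\gamma)\cap\Inv(\tau^{-1})=\emptyset\}.
\end{equation}

\subsection{The $0$-Hecke algebra}

The algebra $H$ is generated by idempotents $\pi_s$ ($s\in S$) subject to the braid relations. Put $\opi_s:=\pi_s-1$. Products along reduced expressions give two bases $\{\pi_w\}$ and $\{\opi_w\}$, and $\pi_s\mapsto-\opi_s$ defines an automorphism $\theta$. Any product $\pi_u\pi_v$ equals $\pi_x$ for some $x$ with $u\preceq_Rx$ and $v\preceq_Lx$.

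For $J\subseteq S$, let $\chi_J:H\to\C$ be the homomorphism sending $\pi_s$ to $1$ if $s\in J$ and to $0$ otherwise, and let $\bfF_J$ be the corresponding module. By~\cite{Norton}, these are all the irreducible modules, and
\begin{equation}\label{eq:Norton}
H=\bigoplus_{J\subseteq S}\calP_J,\qquad\calP_J:=H\pi_{w_0(J)}\opi_{w_0(S\setminus J)},
\end{equation}
where $\calP_J$ is indecomposable with top $\bfF_J$. Note that $\chi_J$ is nonzero on $\calP_{J'}$ exactly when $J'=J$. The algebra $H$ is Frobenius~\cite{Fayers}, so its projective and injective modules coincide.

For $N\subseteq S$, let $H_N$ be the subalgebra generated by the $\pi_s$ with $s\in N$, and let $\calP^N_A$ ($A\subseteq N$) be its projective indecomposable modules. For $I\subseteq N$ and an $H_I$-module $Y$, put
\[
\Ind_I^NY:=H_N\otimes_{H_I}Y=\bigoplus_{x\in W_N\cap W^I}\pi_x\otimes Y.
\]
In type $A$, we write $M\boxtimes M'$ for the module induced from $M\otimes M'$ along $H_m(0)\otimes H_n(0)\subseteq H_{m+n}(0)$.

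\subsection{Weak Bruhat interval modules}

We call $K\subseteq W$ \emph{convex} if it contains every interval $[\sigma,\rho]_L$ whose endpoints lie in $K$. For such $K$, let $\sfB(K)$ be the space $\C K$ with the action
\[
\pi_s\cdot\gamma:=\begin{cases}
\gamma&\text{if }s\in\Des_L(\gamma),\\
s\gamma&\text{if }s\notin\Des_L(\gamma)\text{ and }s\gamma\in K,\\
0&\text{otherwise.}
\end{cases}
\]
This is a subquotient of $H$, because $K$ is a difference of two upper sets. Intervals give the modules $\sfB(\sigma,\rho)$ of~\cite{JKLO,BS}. The linear extensions of a labeled poset also form a convex set, and give the poset modules of~\cite{DHT} in the form used in~\cite{KLO}.

For a module $M$, let $M^\vee$ be its dual space with the action $(\pi_sf)(m)=f(m-\pi_sm)$. As in~\cite{JKLO,BS}, we have
\begin{equation}\label{eq:dual}
\bfF_J^\vee\cong\bfF_{S\setminus J}\qquad\text{and}\qquad\sfB(K)^\vee\cong\sfB(Kw_0).
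\end{equation}
The second isomorphism sends the dual basis vector of $\gamma$ to $(-1)^{\ell(\gamma)}\gamma w_0$. It is checked directly from $\Des_L(\gamma w_0)=S\setminus\Des_L(\gamma)$.

The next lemma is proved for $\SG_n$ in~\cite[Subsection 3.2]{JKLO}. We include a proof for all types, based on the known duality between the two bases of $H$ (cf.~\cite{LLT}).

\begin{lemma}\label{lem:embed}
\begin{enumerate}
\item Each of $\pi_u\opi_v$ and $\opi_u\pi_v$ is nonzero if and only if $uv$ is reduced.
\item The map $\sfem:\sfB(\sigma,\rho)\to H\pi_\sigma\opi_\tau$, $\gamma\mapsto\pi_\gamma\opi_\tau$, is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{tr}(h)$ be the coefficient of $\pi_{w_0}$ in $h$. We show by induction on $\ell(v)$ that $\mathrm{tr}(\pi_u\opi_v)=\delta_{uv,w_0}$. This is clear for $v=\id$. Let $v=sv'$ be reduced, and note that $xv'=w_0$ forces $s\in\Des_R(x)$. If $s\in\Des_R(u)$, then $\pi_u\opi_s=0$ and $(us)v'\ne w_0$. Otherwise $\pi_u\opi_s=\pi_{us}-\pi_u$ and $uv'\ne w_0$. The formula follows in both cases.

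Thus the form $\mathrm{tr}(gh)$ is nondegenerate. If $\pi_u\opi_v\ne0$, then $\mathrm{tr}(\pi_x\pi_u\opi_v)\ne0$ for some $x$, so $u\preceq_Lw_0v^{-1}$. Conversely, if $uv$ is reduced, then $\pi_u\opi_v$ is $\pi_{uv}$ plus shorter terms. Applying $\theta$ completes (1).

The elements $\pi_\gamma\opi_\tau$ with $\sigma\preceq_L\gamma$ span $H\pi_\sigma\opi_\tau$. They vanish unless $\gamma\preceq_L\rho$, and the others have distinct longest terms. This proves (2).
\end{proof}

In particular, $\calP_J$ is the module of the interval
\[
[w_0(J),w_0w_0(S\setminus J)]_L=\{\gamma\mid\Des_R(\gamma)=J\}.
\]
Its socle is irreducible, since $\calP_J$ is injective and indecomposable. It is spanned by the largest element of this interval, so $\soc\calP_J\cong\bfF_{J^*}$.

\section{Projective covers and injective hulls}\label{sec:cover}

We first treat convex sets and then make the answer explicit for intervals.

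\subsection{Convex sets}

For a convex set $K$ and $J\subseteq S$, put $K^J:=\{w\in K\mid\Des_L(w)=J\}$ and
\begin{align*}
T_J(K)&:=\{w\in K^J\mid\Des_L(\gamma)\subseteq J\text{ for all }\gamma\in K\cap W_Jw\},\\
T'_J(K)&:=\{w\in K^J\mid\Des_L(\gamma)\supseteq J\text{ for all }\gamma\in K\cap W_{S\setminus J}w\}.
\end{align*}

\begin{proposition}\label{prop:convex}
The indicator functions of the sets $K\cap W_Jw$ with $w\in T_J(K)$ form a basis of $\Hom_H(\sfB(K),\bfF_J)$. The projective cover and the injective hull of $\sfB(K)$ are, respectively,
\[
\bigoplus_{J\subseteq S}\calP_J^{\oplus|T_J(K)|}\qquad\text{and}\qquad\bigoplus_{J\subseteq S}\calP_{J^*}^{\oplus|T'_J(K)|}.
\]
\end{proposition}

\begin{proof}
Regard a linear form on $\sfB(K)$ as a function $f$ on $W$ that vanishes outside $K$. It is a homomorphism to $\bfF_J$ if and only if, for all $\gamma\in K$,
\begin{enumerate}[label={\rm(\alph*)}]
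\item $f(\gamma)=f(s\gamma)$ whenever $s\in J\setminus\Des_L(\gamma)$, and
\item $f(\gamma)=0$ whenever $\Des_L(\gamma)\not\subseteq J$.
\end{enumerate}
Consider a coset $W_Jw$ with longest element $w$. Every $\gamma\in K\cap W_Jw$ is joined to $w$ by an ascending chain inside the coset. If $w\notin K$, this chain leaves $K$, and (a) forces $f(\gamma)=0$. If $w\in K$, the chain stays in $K$ by convexity, and (a) says exactly that $f$ is constant on $K\cap W_Jw$. By (b), the constant can be nonzero exactly when $w\in T_J(K)$. Since every element of $K^J$ is the longest in its coset, the first assertion follows.

Hence $\bfF_J$ has multiplicity $|T_J(K)|$ in the top. By~\eqref{eq:dual}, it has multiplicity $|T'_J(K)|$ in the socle. The top determines the projective cover, and the socle determines the injective hull.
\end{proof}

\subsection{Intervals}

Recall the families $\Delta(\sigma,\rho)$ and $\nabla(\sigma,\rho)$ from~\eqref{eq:Delta}.

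\begin{theorem}\label{thm:cover}
For every interval $[\sigma,\rho]_L$ in $W$, the following hold.
\begin{enumerate}
\item $\rtop\sfB(\sigma,\rho)\cong\bigoplus_{J\in\Delta(\sigma,\rho)}\bfF_J$ and $\soc\sfB(\sigma,\rho)\cong\bigoplus_{J\in\nabla(\sigma,\rho)}\bfF_J$.
\item The map $h\mapsto h\cdot\sigma$ from the left ideal $\bigoplus_{J\in\Delta(\sigma,\rho)}\calP_J$ to $\sfB(\sigma,\rho)$ is a projective cover.
\item The composite of $\sfem$ with the projection $H\to\bigoplus_{J\in\nabla(\sigma,\rho)}\calP_{J^*}$ given by~\eqref{eq:Norton} is an injective hull.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $\sigma$ generates $\sfB(\sigma,\rho)$, a nonzero homomorphism to $\bfF_J$ does not vanish at $\sigma$. So only the coset $W_J\sigma$ can contribute in Proposition~\ref{prop:convex}, and if it does, then $J\in\Delta(\sigma,\rho)$. Conversely, let $J\in\Delta(\sigma,\rho)$. Every $\gamma\in[\sigma,\rho]_L\cap W_J\sigma$ is a reduced product $u\sigma$ with $u\in W_J$, so $\Des_L(\gamma)\subseteq J$ by~\eqref{eq:des}. Thus the coset contributes. The formula for the socle follows from~\eqref{eq:dual}.

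(2) For $J\in\Delta(\sigma,\rho)$, the homomorphism $f_J$ to $\bfF_J$ with $f_J(\sigma)=1$ satisfies $f_J(h\cdot\sigma)=\chi_J(h)$. Hence our map induces an isomorphism on tops.

(3) The socle of $H$ is the direct sum of the pairwise nonisomorphic modules $\soc\calP_{J^*}\cong\bfF_J$. By (1), $\sfem$ maps $\soc\sfB(\sigma,\rho)$ onto the sum of those with $J\in\nabla(\sigma,\rho)$. Hence the composite induces an isomorphism on socles.
\end{proof}

\begin{example}\label{ex:six}
Let $\sigma=214356$ and $\rho=634215$ in $\SG_6$. Then
\[
\Delta(\sigma,\rho)=\{\{1,3\},\{1,3,4\}\}\quad\text{and}\quad\nabla(\sigma,\rho)=\{\{2,5\},\{1,2,5\}\}.
\]
So the projective cover is $\calP_{\{1,3\}}\oplus\calP_{\{1,3,4\}}$, and the injective hull is $\calP_{\{1,4\}}\oplus\calP_{\{1,4,5\}}$.
\end{example}

\section{Decomposition of induced modules}\label{sec:induced}

The modules in this section are arbitrary. We use the Krull--Schmidt theorem without further mention.

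\subsection{Cuspidal modules}

\begin{definition}
Let $I\subseteq S$. An indecomposable $H_I$-module is \emph{cuspidal} if it is not a direct summand of a module induced from $H_{I'}$ for any $I'\subsetneq I$. A \emph{triple} $(I,Y,A)$ consists of a subset $I\subseteq S$, a cuspidal $H_I$-module $Y$ up to isomorphism, and a subset $A$ of
\[
I^\perp:=\{s\in S\setminus I\mid st=ts\text{ for all }t\in I\}.
\]
Using $H_{I\cup I^\perp}=H_I\otimes H_{I^\perp}$, we define
\[
\bfM(I,Y,A):=\Ind_{I\cup I^\perp}^S\bigl(Y\otimes\calP_A^{I^\perp}\bigr).
\]
We write $\bfM_N(I,Y,A)$ for the same construction in $(W_N,N)$.
\end{definition}

For example, $\bfM(\emptyset,\C,A)=\calP_A$ and $\bfM(S,Y,\emptyset)=Y$.

We need the Mackey formula, which for $H$ holds as a direct sum. Let $N,I\subseteq S$, and let $d$ range over the shortest elements of the double cosets in $W_N\backslash W/W_I$. Put $N_d:=N\cap dId^{-1}$. Every element of $W^I$ is uniquely a product $xd$ with $x\in W_N\cap W^{N_d}$, and this product is reduced~\cite[Section 2.1]{GP}. Moreover, $\pi_s\pi_d=\pi_d\pi_{d^{-1}sd}$ for $s\in N_d$. Hence, for every $H_I$-module $Y$, we have as $H_N$-modules
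\begin{equation}\label{eq:Mackey}
\Ind_I^SY=\bigoplus_dH_N\pi_d\otimes Y,\qquad H_N\pi_d\otimes Y\cong\Ind_{N_d}^N(\pi_d\otimes Y).
\end{equation}

\begin{lemma}\label{lem:normalizer}
Let $d\in W^I$ satisfy $dId^{-1}=I$. Then either $d\in W_{I^\perp}$, or $\supp(d)$ contains a component of $I$.
\end{lemma}

\begin{proof}
Put $D:=\supp(d)$, and let $s\in I\setminus D$. The root $d\alpha_s$ is simple, and $d\alpha_s-\alpha_s$ lies in the span of $\Phi_D$. Hence $d\alpha_s=\alpha_s$. The vector $-\alpha_s$ lies in the closed fundamental chamber of $W_D$, so its stabilizer in $W_D$ is generated by the simple reflections that fix it~\cite[Theorem 1.12]{Hum}. Therefore $s$ commutes with every element of $D$. It follows that $D\cap I$ is a union of components of $I$, and that $D\subseteq I^\perp$ if this union is empty.
\end{proof}

\begin{lemma}\label{lem:cuspidal}
\begin{enumerate}
\item If $Y$ is a cuspidal $H_I$-module, then every component of $I$ contains an $s$ such that $\pi_s$ is not invertible on $Y$.
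\item If $I_2\subseteq I_1^\perp$ and $Y_i$ is a cuspidal $H_{I_i}$-module for $i=1,2$, then $Y_1\otimes Y_2$ is a cuspidal $H_{I_1\cup I_2}$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that this fails for a component $I_0$. Then the idempotents $\pi_s$ with $s\in I_0$ act as the identity. So $Y\cong\C\pi_{w_0(I_0)}\otimes Y'$ for an $H_{I\setminus I_0}$-module $Y'$. The left ideal $\C\pi_{w_0(I_0)}$ is a summand of $H_{I_0}$. Thus $Y$ is a summand of $H_{I_0}\otimes Y'=\Ind_{I\setminus I_0}^IY'$, a contradiction.

(2) The algebra $\End(Y_1)\otimes\End(Y_2)$ is local, so $Y_1\otimes Y_2$ is indecomposable. Suppose that it is a summand of a module induced from $H_{I'}$. By~\eqref{eq:Mackey}, the restriction of that module to $H_{I_i}$ is induced from $H_{I_i\cap I'}$. It has $Y_i$ as a summand, so $I_i\subseteq I'$ for $i=1,2$.
\end{proof}

\subsection{The induction theorem}

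The proof below uses a feature of the parameter $0$: every $H_I$-module extends to an $H$-module. We compare these extensions.

\begin{theorem}\label{thm:triples}
The map $(I,Y,A)\mapsto\bfM(I,Y,A)$ is a bijection from the set of triples onto the set of isomorphism classes of indecomposable $H$-modules.
\end{theorem}

\begin{proof}
\emph{Indecomposability.} Fix a cuspidal $H_I$-module $Y$, and put $V:=\Ind_I^SY$. Applying~\eqref{eq:Norton} to $H_{I^\perp}$ gives
\begin{equation}\label{eq:V}
V\cong\bigoplus_{A\subseteq I^\perp}\bfM(I,Y,A).
\end{equation}
So it suffices to show that $V$ has at most $2^{|I^\perp|}$ indecomposable summands.

For $R\subseteq S\setminus I$, define an algebra homomorphism $\varepsilon_R:H\to H_I$ by
\[
\varepsilon_R(\pi_s):=\begin{cases}\pi_s&\text{if }s\in I,\\1&\text{if }s\in R,\\0&\text{otherwise.}\end{cases}
\]
It respects the braid relations, since both letters occur on both sides of each of them. Define $q_R:V\to Y$ by $q_R(h\otimes y):=\varepsilon_R(h)y$. For $\varphi\in\End_H(V)$, define $c_R(\varphi)\in\End_{H_I}(Y)$ by
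\[
c_R(\varphi)(y):=q_R(\varphi(1\otimes y)).
\]
Then $q_R\circ\varphi=c_R(\varphi)\circ q_R$. Since $q_R$ is surjective, $c_R$ is an algebra homomorphism to the local algebra $\End_{H_I}(Y)$. We claim that
\begin{equation}\label{eq:congruence}
c_R(\varphi)\equiv c_{R\cap I^\perp}(\varphi)\pmod{\rad\End_{H_I}(Y)}.
\end{equation}

Use~\eqref{eq:Mackey} with $N=I$, and let $\varphi_d:Y\to H_I\pi_d\otimes Y$ be the components of the map $y\mapsto\varphi(1\otimes y)$. Then $c_R(\varphi)=\sum_dq_R\circ\varphi_d$, and every term is an $H_I$-endomorphism of $Y$. There are three cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that $dId^{-1}\ne I$. Then $q_R\circ\varphi_d$ factors through a module induced from a proper subset of $I$. Since $Y$ is cuspidal, this term is not invertible.
\item Suppose that $dId^{-1}=I$ and $d\notin W_{I^\perp}$. Then $H_I\pi_d\otimes Y=\pi_d\otimes Y$, so the image of $q_R\circ\varphi_d$ lies in $\varepsilon_R(\pi_d)Y$. By Lemma~\ref{lem:normalizer}, $\varepsilon_R(\pi_d)$ is either zero or a product of generators in which every $\pi_s$ from some component of $I$ occurs. By Lemma~\ref{lem:cuspidal}~(1), the term is not surjective.
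\item Suppose that $d\in W_{I^\perp}$. Again $H_I\pi_d\otimes Y=\pi_d\otimes Y$, and $\varepsilon_R(\pi_d)$ depends only on $R\cap I^\perp$. Hence so does the term.
\end{enumerate}
The terms in (i) and (ii) lie in the radical for every $R$. This proves~\eqref{eq:congruence}.

Now let $e\in\End_H(V)$ be a nonzero idempotent. Its image is a summand of $V$ and has an irreducible quotient, so $f\circ e\ne0$ for some homomorphism $f:V\to\bfF_J$. For $R:=J\setminus I$ we have $\chi_J=\chi_J\circ\varepsilon_R$, and therefore $f(v)=f(1\otimes q_R(v))$ for all $v\in V$. It follows that $q_R\circ e\ne0$, so $c_R(e)\ne0$. An idempotent of a local algebra is $0$ or $1$. By~\eqref{eq:congruence}, we conclude that $c_A(e)=1$ for some $A\subseteq I^\perp$.

For a fixed $A$, two orthogonal idempotents cannot both be sent to $1$ by $c_A$. Thus a family of nonzero orthogonal idempotents has at most $2^{|I^\perp|}$ members, as required.

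\emph{Surjectivity.} Let $M$ be indecomposable. Choose a minimal $I$ such that $M$ is a summand of $\Ind_I^SY$ for some $Y$. We may take $Y$ to be indecomposable, and then it is cuspidal by the minimality of $I$. Now apply~\eqref{eq:V}.

\emph{Injectivity.} Suppose that $M:=\bfM(I,Y,A)\cong\bfM(I',Y',A')$. Put $N:=I\cup I^\perp$ and $Z:=Y\otimes\calP_A^{I^\perp}$. Let $\mathfrak a$ be the two-sided ideal spanned by the $\pi_x$ with $x\notin W_N$. Then $M=(1\otimes Z)\oplus\mathfrak aM$ as an $H_N$-module. Since $M$ is a summand of $V':=\Ind_{I'}^SY'$, the identity of $Z$ factors as
\[
Z\longrightarrow V'\longrightarrow M/\mathfrak aM\cong Z,
\]
where the second map vanishes on $\mathfrak aV'$. In the decomposition~\eqref{eq:Mackey} of $V'$, all terms with $d\ne\id$ lie in $\mathfrak aV'$. So $Z$ is a summand of $\Ind_{N\cap I'}^NY'$. Restricting to $H_I$, we find that $Y$ is a summand of a module induced from $H_{I\cap I'}$. Hence $I\subseteq I'$, and $I=I'$ by symmetry. Finally,
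\[
Y\otimes\calP_A^{I^\perp}\cong M/\mathfrak aM\cong Y'\otimes\calP_{A'}^{I^\perp}.
\]
Restricting to $H_I$ and to $H_{I^\perp}$ gives $Y\cong Y'$ and $A=A'$.
\end{proof}

\begin{corollary}\label{cor:induce}
Let $N\subseteq S$, and let $\bfM_N(I,Y,A)$ be any indecomposable $H_N$-module. Then
\[
\Ind_N^S\bfM_N(I,Y,A)\cong\bigoplus_{C\subseteq I^\perp\setminus N}\bfM(I,Y,A\cup C),
\]
and the summands are indecomposable and pairwise nonisomorphic.
\end{corollary}

\begin{proof}
The module $\Ind_{I^\perp\cap N}^{I^\perp}\calP_A^{I^\perp\cap N}$ is projective. Computing its top by Frobenius reciprocity shows that it is $\bigoplus_C\calP_{A\cup C}^{I^\perp}$ (cf.~\cite{Huang}). Now use the transitivity of induction and Theorem~\ref{thm:triples}.
\end{proof}

\section{Decomposition of weak Bruhat interval modules}\label{sec:decomp}

\subsection{Reduction to connected intervals}

To apply Theorem~\ref{thm:triples}, we must recognize the induced and the projective summands of an interval module.

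\begin{lemma}\label{lem:support}
Let $[\sigma,\rho]_L$ be an interval.
\begin{enumerate}
\item If a nonzero summand of $\sfB(\sigma,\rho)$ is induced from $H_N$, then $\sigma,\tau\in W_N$.
\item $\sfB(\sigma,\rho)$ has a summand isomorphic to $\calP_J$ if and only if $\supp(\sigma)\subseteq J\subseteq S\setminus\supp(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\sfB(\sigma,\rho)$ with $Ha$, where $a:=\pi_\sigma\opi_\tau$.

(1) Let $d:=w_0w_0(N)$, which lies in $W^N$. For $z\ne0$ in an $H_N$-module, both $\pi_d\otimes z$ and $\opi_d\otimes z$ have a nonzero component at $d$. So neither $\pi_d$ nor $\opi_d$ annihilates $Ha$. Thus there are $\gamma,\gamma'\in[\sigma,\rho]_L$ with $\opi_d\pi_\gamma\ne0$ and $\pi_d\pi_{\gamma'}\opi_\tau\ne0$.

By Lemma~\ref{lem:embed}, we have $\gamma\preceq_Rd^{-1}w_0=w_0(N)$, so $\sigma\in W_N$. Next, $\pi_d\pi_{\gamma'}=\pi_x$ with $d\preceq_Rx$, which forces $x\in dW_N=w_0W_N$. The same lemma gives $\tau\preceq_Rx^{-1}w_0\in W_N$.

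(2) The stated condition says that $\chi_J(a)\ne0$. If it holds, the image of $Ha$ under the projection $H\to\calP_J$ is not contained in $\rad\calP_J$. So $Ha$ maps onto $\calP_J$, and this map splits. Conversely, a submodule of $Ha$ isomorphic to $\calP_J$ is injective, hence a summand of $H$. Its map onto $\bfF_J$ then extends to $H$, where it is a multiple of $\chi_J$. Thus $\chi_J(a)\ne0$.
\end{proof}

We call $[\sigma,\rho]_L$ and its module \emph{connected} if $S$ has at most one component and $\supp(\sigma)\cup\supp(\tau)=S$.

For an arbitrary interval, let $N_1,\ldots,N_k$ be the components of $N:=\supp(\sigma)\cup\supp(\tau)$. Write $\sigma=\sigma_1\cdots\sigma_k$ and $\tau=\tau_1\cdots\tau_k$ with $\sigma_i,\tau_i\in W_{N_i}$. The \emph{connected factors} of $\sfB(\sigma,\rho)$ are the modules $\sfB_i:=H_{N_i}\pi_{\sigma_i}\opi_{\tau_i}$. By Lemma~\ref{lem:embed}, they are the modules of the connected intervals $[\sigma_i,w_0(N_i)\tau_i^{-1}]_L$ in $W_{N_i}$. Since $H$ is free over $H_N$,
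\begin{equation}\label{eq:factors}
\sfB(\sigma,\rho)\cong\Ind_N^S(\sfB_1\otimes\cdots\otimes\sfB_k).
\end{equation}
Let $\mathscr C_i$ be the set of isomorphism classes of nonprojective indecomposable summands of $\sfB_i$. For $T\subseteq\{1,\ldots,k\}$, put $N_T:=\bigcup_{i\in T}N_i$.

\begin{theorem}\label{thm:reduction}
Every member of $\mathscr C_i$ is cuspidal, and
\[
\sfB(\sigma,\rho)\cong\bigoplus_{T,\,(Y_i),\,A}\bfM\Bigl(N_T,\ \bigotimes_{i\in T}Y_i,\ A\Bigr)
\]
is a decomposition into pairwise nonisomorphic indecomposables. Here $T\subseteq\{1,\ldots,k\}$, $Y_i\in\mathscr C_i$ for $i\in T$, and $A$ ranges over the subsets of $N_T^\perp$ that contain $\supp(\sigma_i)$ and are disjoint from $\supp(\tau_i)$ for all $i\notin T$.
\end{theorem}

\begin{proof}
Let $\bfM_{N_i}(I,Y,A)$ be an indecomposable summand of $\sfB_i$. By Lemma~\ref{lem:support}~(1), $I\cup(I^\perp\cap N_i)=N_i$. Since $N_i$ is connected, $I$ is $N_i$ or $\emptyset$. So the summand is cuspidal or projective.

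Each summand of $\sfB_i$ occurs once, since the top of $\sfB_i$ is multiplicity-free by Theorem~\ref{thm:cover}. By Lemma~\ref{lem:support}~(2), a projective summand exists exactly when $\supp(\sigma_i)\cap\supp(\tau_i)=\emptyset$, and it is then $\calP^{N_i}_{\supp(\sigma_i)}$.

Expand the tensor product in~\eqref{eq:factors}, choosing a cuspidal summand for $i\in T$ and the projective summand for $i\notin T$. By Lemma~\ref{lem:cuspidal}~(2), the resulting term is
\[
\bfM_N\Bigl(N_T,\ \bigotimes_{i\in T}Y_i,\ \bigcup_{i\notin T}\supp(\sigma_i)\Bigr).
\]
Corollary~\ref{cor:induce} completes the proof.
\end{proof}

\begin{corollary}\label{cor:intervals}
Suppose that all connected factors of $\sfB(\sigma,\rho)$ are indecomposable. Let $I$ be the union of the $N_i$ with $\supp(\sigma_i)\cap\supp(\tau_i)\ne\emptyset$, and put $Q:=I^\perp\setminus N$. Then
\[
\sfB(\sigma,\rho)\cong\bigoplus_{C\subseteq Q}\sfB(K_C),\qquad K_C:=\{\gamma\in[\sigma,\rho]_L\mid\Des_R(\gamma)\cap Q=C\}.
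\]
Every $K_C$ is an interval, and every $\sfB(K_C)$ is indecomposable.
\end{corollary}

\begin{proof}
Let $\sigma'$ and $\tau'$ be the products of the $\sigma_i$ and of the $\tau_i$ with $N_i\subseteq I$, and put $Y:=H_I\pi_{\sigma'}\opi_{\tau'}$. For every other $i$, we have $\sfB_i\cong\calP^{N_i}_{A_i}$ with $A_i:=\supp(\sigma_i)$. The interval of $\sfB_i$ contains that of $\calP^{N_i}_{A_i}$ and has the same size. Hence $\sigma_i=w_0(A_i)$ and $\tau_i=w_0(N_i\setminus A_i)$.

By Theorem~\ref{thm:reduction}, the indecomposable summands are
\[
\bfM(I,Y,A)\cong H\pi_{\sigma'w_0(A)}\opi_{\tau'w_0(I^\perp\setminus A)},\qquad A=C\cup\bigcup_iA_i,\quad C\subseteq Q.
\]
By Lemma~\ref{lem:embed} and~\eqref{eq:interval}, this is the module of the interval
\[
\{\gamma\in[\sigma',w_0\tau'^{-1}]_L\mid\Des_R(\gamma)\cap I^\perp=A\}=K_C.\qedhere
\]
\end{proof}

\subsection{Induction products and skew shapes}

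In this subsection, $W$ is a symmetric group. A ribbon is a connected skew shape with no $2\times2$ square.

\begin{theorem}\label{thm:products}
For $1\le j\le m$, let $M_j$ be an indecomposable weak Bruhat interval module of $H_{n_j}(0)$, where $n_j\ge1$.
\begin{enumerate}
\item Every indecomposable summand of $M_1\boxtimes\cdots\boxtimes M_m$ is a weak Bruhat interval module.
\item If every $M_j$ is connected, there are exactly $2^z$ such summands, where $z$ is the number of $j$ for which $M_j$ and $M_{j+1}$ are both projective.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:embed}, the product is an interval module whose connected factors are those of the $M_j$. These are indecomposable by~\eqref{eq:factors}, so Corollary~\ref{cor:intervals} gives (1). In (2), we have $S\setminus N=\{n_1+\cdots+n_j\mid1\le j<m\}$, and $I$ consists of the generators belonging to the nonprojective $M_j$. Hence $n_1+\cdots+n_j$ lies in $I^\perp$ exactly when $M_j$ and $M_{j+1}$ are projective.
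\end{proof}

The modules $\mathcal V_\alpha$, $X_\alpha$, $\mathbf S^{\sigma}_{\alpha,E}$, and $\mathbf R^{\sigma}_{\alpha,E}$ of~\cite[Section 4]{JKLO} are indecomposable interval modules. Thus part (1) applies to every induction product of them.

Let $\lambda/\mu$ be a skew shape. Read its standard Young tableaux row by row from the top, each row from right to left. The words obtained form an interval $[w_0(D),\rho]_L$, where $D$ is the set of $i$ such that the $i$th and $(i+1)$st boxes read lie in the same row~\cite[Section 3]{KLO}. The module of this interval is $X_{\lambda/\mu}$. Up to isomorphism, these are exactly the modules of regular Schur labeled skew shape posets~\cite[Section 5]{KLO}. The next theorem contains the indecomposability conjecture of~\cite[Section 7]{KLO}.

\begin{theorem}\label{thm:skew}
Let $\kappa_1,\ldots,\kappa_m$ be the components of $\lambda/\mu$ from top to bottom, and let $z$ be the number of $j$ such that $\kappa_j$ and $\kappa_{j+1}$ are both ribbons. Then $X_{\lambda/\mu}$ has exactly $2^z$ indecomposable summands. They are the modules of the shapes obtained by joining the two ribbons of each such pair end to end, either horizontally or vertically.
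\end{theorem}

\begin{proof}
First let $\lambda/\mu$ be connected. For $J\supsetneq D$, the longest element of $W_Jw_0(D)$ is $w_0(J)$. In the filling with this reading word, all entries of some row exceed all entries of the next row. The two rows share a column, so the filling is not standard. By Theorem~\ref{thm:cover}, the top of $X_{\lambda/\mu}$ is $\bfF_D$, and the module is indecomposable. It is also connected, since by~\eqref{eq:factors} the multiplicity of $\bfF_J$ in the top depends only on $J\cap N$.

If $\lambda/\mu$ is a ribbon, the reading words are the permutations with right descent set $D$. So $X_{\lambda/\mu}\cong\calP_D$. Otherwise, let the $i$th and $(i+1)$st boxes form the top row of a $2\times2$ square. Then $i\in D=\supp(w_0(D))$. The box below the $i$th box is read later and contains a larger entry. So the first $i$ values of $\rho=w_0\tau^{-1}$ are not the $i$ largest, which means that $i\in\supp(\tau)$. By Lemma~\ref{lem:support}~(2), $X_{\lambda/\mu}$ is not projective.

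In general, a filling is standard exactly when it increases along the rows and columns of each component. So~\eqref{eq:interval} and Lemma~\ref{lem:embed} give $X_{\lambda/\mu}\cong X_{\kappa_1}\boxtimes\cdots\boxtimes X_{\kappa_m}$, and Theorem~\ref{thm:products} gives the number of summands. For each pair of ribbons, the set $K_C$ of Corollary~\ref{cor:intervals} prescribes the relative order of the last entry read in $\kappa_j$ and the first entry read in $\kappa_{j+1}$. A descent places these boxes in one row, and an ascent places them in one column.
\end{proof}

\subsection{Upper and lower intervals}

We return to an arbitrary $W$. A subset $I\subseteq S$ is a \emph{block} of $\sigma\in W$ if $\sigma W_I\sigma^{-1}=W_{I'}$ for some $I'\subseteq S$. This notion is due to Hivert, Schilling, and Thi\'ery~\cite{HST}, who used it to study the action of the biHecke monoid on lower intervals. In $\SG_n$, it means that $\{\sigma(i),\ldots,\sigma(j)\}$ is a set of consecutive integers for every component $\{i,\ldots,j-1\}$ of $I$.

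The empty set is a block, and so is any union of blocks. Hence each $J\subseteq S$ contains a largest block of $\sigma$, which we denote by $b_\sigma(J)$.

\begin{lemma}\label{lem:block}
If $\sigma u=u'\sigma$ and both products are reduced, then $\supp(u)$ is a block of $\sigma$.
\end{lemma}

\begin{proof}
Put $I:=\supp(u)$ and $I':=\supp(u')$. By~\eqref{eq:inv},
\[
\Inv(u)\sqcup u^{-1}\Inv(\sigma)=\Inv(\sigma)\sqcup\sigma^{-1}\Inv(u').
\]
Since $\Inv(u)\subseteq\Phi_I$ and $u$ preserves $\Phi_I$, the left side has as many elements outside $\Phi_I$ as $\Inv(\sigma)$ does. Hence $\sigma^{-1}\Inv(u')\subseteq\Phi_I$. The reflections in the roots of $\Inv(u')$ generate $W_{I'}$, so $\sigma^{-1}W_{I'}\sigma\subseteq W_I$. The same argument applied to $\sigma^{-1}u'^{-1}=u^{-1}\sigma^{-1}$ gives the opposite inclusion.
\end{proof}

For $I\subseteq S$, put
\begin{align*}
U_I(\sigma)&:=\{\gamma\in[\sigma,w_0]_L\mid b_\sigma(\Des_R(\gamma))=I\},\\
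L_I(\rho)&:=\{\gamma\in[\id,\rho]_L\mid b_\rho(S\setminus\Des_R(\gamma))=I\}.
\end{align*}
These sets are convex, because $\Des_R$ increases along $\preceq_L$.

\begin{theorem}\label{thm:upper}
For all $\sigma,\rho\in W$,
\[
\sfB(\sigma,w_0)\cong\bigoplus_I\sfB(U_I(\sigma))\qquad\text{and}\qquad\sfB(\id,\rho)\cong\bigoplus_I\sfB(L_I(\rho)),
\]
and every nonzero summand shown is indecomposable.
\end{theorem}

\begin{proof}
Put $B:=H\pi_\sigma\cong\sfB(\sigma,w_0)$ and $E:=\End_H(B)$. Write $r_u$ for right multiplication by $\pi_u$. Since $H$ is injective, every $\varphi\in E$ is a right multiplication. So $\varphi(\pi_\sigma)$ lies in $\pi_\sigma H\cap H\pi_\sigma$, which is spanned by the $\pi_x$ with $\sigma\preceq_Rx$ and $\sigma\preceq_Lx$. For each such $x$, the map $r_{\sigma^{-1}x}$ preserves $B$. By Lemma~\ref{lem:block}, $E$ is therefore spanned by maps $r_u$ for which $\supp(u)$ is a block of $\sigma$.

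Conversely, let $I$ be a block. Then $\pi_\sigma\pi_{w_0(I)}=\pi_x$, where $x$ is the longest element of $\sigma W_I=W_{I'}\sigma$. Thus $e_I:=r_{w_0(I)}$ is an idempotent of $E$.

The product $\pi_\gamma\pi_u$ equals $\pi_\gamma$ if $\supp(u)\subseteq\Des_R(\gamma)$, and is a longer basis element otherwise. Hence $E$ acts by triangular matrices, and its diagonal entry at $\gamma$ depends only on $b_\sigma(\Des_R(\gamma))$. For nonempty $U_I(\sigma)$, let $\psi_I:E\to\C$ be the diagonal entry at its elements. For a block $J$, we have $\psi_I(e_J)=1$ exactly when $J\subseteq I$. So the homomorphisms $\psi_I$ are distinct, and they identify $E/\rad E$ with a product of copies of $\C$.

It follows that $B\cong\bigoplus_If_IB$ for any choice of primitive idempotents $f_I$ with $\psi_I(f_I)=1$. Taking traces gives $\dim f_IB=|U_I(\sigma)|$. Choose $f_I$ from a decomposition of $e_I$ into orthogonal primitive idempotents. Then $f_IB$ lies in the submodule of $B$ spanned by the $\pi_\gamma$ with $I\subseteq\Des_R(\gamma)$, and $\sfB(U_I(\sigma))$ is a quotient of this submodule. For $\gamma\in U_I(\sigma)$, the element $f_I(\pi_\gamma)$ is $\pi_\gamma$ plus longer terms. So $f_IB\to\sfB(U_I(\sigma))$ is surjective, and hence an isomorphism.

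The second formula follows from the first by~\eqref{eq:dual}. Indeed, $\Des_R(\gamma w_0)=(S\setminus\Des_R(\gamma))^*$, and $I^*$ is a block of $\rho w_0$ exactly when $I$ is a block of $\rho$.
\end{proof}

For $\sigma=\id$, every subset is a block, and we recover the isomorphism types in~\eqref{eq:Norton}. At the other extreme are the \emph{simple} permutations, whose only blocks are $\emptyset$ and $S$.

\begin{example}\label{ex:notinterval}
The permutation $\rho=25314$ is simple, so $\sfB(\id,\rho)\cong\bfF_\emptyset\oplus M$ with $M$ indecomposable. By Theorem~\ref{thm:cover},
\[
\rtop M\cong\bfF_{\{2\}}\oplus\bfF_{\{3\}}\oplus\bfF_{\{2,3\}},\qquad\soc M\cong\bfF_{\{1\}}\oplus\bfF_{\{4\}}\oplus\bfF_{\{1,4\}}.
\]
For every interval, the family $\Delta$ has a least member and the family $\nabla$ has a greatest member. Hence neither $M$ nor its twist by $\theta$ is an interval module. The $\theta$-twists of interval modules are the negative interval modules of~\cite{JKLO}. So the category $\mathscr B_5$ of that paper, which consists of the direct sums of modules of both kinds, is not closed under direct summands.
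\end{example}

\section{Further avenues}

\noindent
(1) By Theorem~\ref{thm:reduction}, what is left of the decomposition problem is to find the cuspidal summands of a connected interval module. Theorem~\ref{thm:upper} might suggest that there is at most one when $\rho\sigma^{-1}$ is simple. The interval of Example~\ref{ex:six} shows that this is false.

Here $\rho\sigma^{-1}=362415$ is simple, $\supp(\sigma)=\{1,3\}$, and $\supp(\tau)=\{2,3,4,5\}$. So the module is connected and has no projective summand. Write $\langle w\rangle$ for the permutation whose inverse has one-line notation $w$. The interval consists of the $\langle w\rangle$ in which $2$ precedes $1$ and $3$, $4$ precedes $3$, and $3$ and $5$ precede $6$. The minimal elements of $[\sigma,w_0]_L$ outside it are $\langle214365\rangle$, $\langle214563\rangle$, and $\langle432156\rangle$. Thus the annihilator of $\sigma$ is the left ideal generated by
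\[
\opi_1,\quad\opi_3,\quad\pi_5,\quad\pi_5\pi_4,\quad\pi_2\pi_1\pi_3\pi_2.
\]
Each of these elements annihilates
\[
v:=\langle215436\rangle-\langle524136\rangle+\langle524316\rangle-\langle524361\rangle.
\]
Hence $\sigma\mapsto v$ defines an endomorphism. On the top, it acts by $0$ on $\bfF_{\{1,3\}}$ and by $1$ on $\bfF_{\{1,3,4\}}$. The module is therefore a direct sum of two cuspidal modules. We do not know a combinatorial rule that accounts for all splittings of this kind.
\medskip

\noindent
(2) The top and the socle of an interval module are multiplicity-free. Its decomposition therefore partitions both $\Delta(\sigma,\rho)$ and $\nabla(\sigma,\rho)$, and matches the parts of one with those of the other. A direct description of these partitions would give the number of summands, together with the projective cover and the injective hull of each.

\end{document}
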